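\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[top=23mm,bottom=23mm,left=23mm,right=23mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Anderson localization for subordinate Brownian motions in long-range Poissonian potentials on fractals}
\author{Claude}
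\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the bottom of the spectrum of $\phi(-\Delta)+V^\omega$ is pure point and dynamically localized. Here $V^\omega$ is a nonnegative Poissonian potential of arbitrary intensity, whose profile is comparable to $r^{-d-\theta}$ at infinity. The state space may be the Sierpi\'nski gasket, a nested fractal, a Sierpi\'nski carpet or $\mathbb R^d$. For Brownian motion and relativistic stable processes every $\theta>0$ is allowed, and the eigenfunctions decay exponentially. For $\alpha$-stable processes we allow every $\alpha$ and $\theta<\alpha+\min\{\alpha,d/2\}$, and the decay is polynomial. The proof uses neither unique continuation nor any continuity of the profile.

\medskip
\noindent 2020 {\it MS Classification}: Primary 82B44, 47B80; Secondary 60J76, 47D08, 28A80.
\end{abstract}

\section{Introduction}

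A quantum particle in a medium with impurities is described by a random Hamiltonian
\[H=H_0+V.\]
If the impurities are repulsive and form a Poisson cloud, then a state of low energy needs a large clearing in the cloud. Clearings are rare, so the integrated density of states (IDS) decays exponentially fast at the bottom of the spectrum. This is the Lifschitz singularity. Much of its interest lies in the prediction that comes with it: states living in distant clearings should not communicate, and the spectrum near the bottom should be pure point.

The singularity itself is well understood. In $\mathbb R^d$, profiles with power tails were treated by Pastur \cite{Pas} and nonlocal operators $H_0$ by \^Okura \cite{Oku}. For diffusions on fractals it was established in \cite{PP,Shi}. Kaleta and Pietruska-Pa\l uba \cite{KPP} proved it for subordinate Brownian motions on the Sierpi\'nski gasket, with profiles of possibly infinite range. For the $\alpha$-stable process and a profile of order $r^{-d-\theta}$ they showed that the logarithm of the IDS at $\lambda$ is of order $-\lambda^{-d/\min\{\alpha,\theta\}}$. Relativistic processes and nested fractals were reached recently in \cite{BKOP}, for profiles of bounded support. These papers do not determine the spectral type.

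Localization for Poissonian potentials is known for the Euclidean Laplacian with compactly supported profiles, by Stolz \cite{Sto} on the line and by Germinet, Hislop and Klein \cite{GHK} in higher dimensions. The proof in \cite{GHK} builds on the work of Bourgain and Kenig \cite{BK} and needs quantitative unique continuation (for the related Bernoulli model on $\mathbb Z^d$ see \cite{LLZ} and its references). This principle fails on the gasket, where the Laplacian has compactly supported eigenfunctions \cite{FS}. On graphs with Ahlfors regular growth, Shou, Wang and Zhang \cite{SWZ} prove localization for independent site potentials with a regular law. Lattice models with power-law hopping and independent site potentials are treated in \cite{AM,JS}, and Bernoulli potentials on $\mathbb Z$ with certain exponentially decaying hoppings in \cite{LSZ}. For profiles of infinite range, Kirsch, Stollmann and Stolz \cite{KSS} need regular coupling constants and a high power of decay. Chulaevsky \cite{Chu} studies alloy models with singular couplings and special long-range profiles.

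In this paper we prove localization for the long-range operators of \cite{KPP}, on any Ahlfors regular space (Theorem \ref{main} and Section \ref{sec:ex}). For stable processes the result covers the whole regime $\theta<\alpha$, in which the tail of the profile governs the IDS, as well as the critical case $\theta=\alpha$ and a range beyond it. For Brownian motion and relativistic processes it covers every integrable power tail. To our knowledge it is the first localization theorem for a Poissonian potential on a fractal, and the first for a Poissonian potential with nonlocal kinetic energy, even in $\mathbb R^d$. For slowly decaying profiles it appears to be new already for the Euclidean Laplacian.

The difficulty is that both the jumps and the correlations may be barely summable. Two clearings at distance $\ell$ are coupled with strength $\ell^{-d-\alpha}$, and there are $\ell^d$ candidates for a resonance. Thus almost no power of $\ell$ may be lost, and there is no independence to rely on. At each scale we write the numbers of Poisson points in large blocks modulo a suitable integer. The remainders are nearly uniformly distributed, and through the tail of the profile they move the eigenvalues of distant clearings. We arrange the induction so that earlier decisions about a clearing do not depend on the remainders used for it. This gives a joint bound for any number of resonances (Proposition \ref{joint}), which replaces both the Wegner estimate and independence. A contraction argument for spectral measures then gives localization (Section \ref{sec:loc}).

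Several ingredients are borrowed. The idea that long tails smooth out singular disorder is Chulaevsky's \cite{Chu}. Monotonicity is used in the spirit of the Sperner argument of \cite{BK}. The hierarchy of isolated clusters goes back to Fr\"ohlich and Spencer \cite{FrS}, and iterated Schur complements were used for discrete disorder by Imbrie \cite{Imb}. The deterministic estimate that we need is proved in the Appendix. Our method needs the tail of the profile, so it does not cover profiles of bounded support. For stable processes the case $\theta\ge\alpha+\min\{\alpha,d/2\}$ is also not covered.

\section{Preliminaries}

\subsection{The state space}

Let $(\cG,\rho)$ be a separable metric space with a Borel measure $m$ such that, for some $c,d>0$,
\begin{itemize}
\item[\bf(G)] $c^{-1}r^d\le m(B(x,r))\le cr^d$ for all $x\in\cG$ and $r\ge1$.
\end{itemize}
Then an $R$-separated set, $R\ge2$, has at most $C(1+r/R)^d$ points in any ball of radius $r$. We use this without comment.

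Fix a maximal $2$-separated set $\Gamma$, an origin $o\in\Gamma$, and a Borel partition of $\cG$ into \emph{cells} $Q_x\subset B(x,2)$, $x\in\Gamma$. We identify cells with their centres. For $\Lambda\subset\Gamma$, let $\1_\Lambda$ be multiplication by the indicator of the union of the cells in $\Lambda$. For a function $u$ and an operator $X$ on $L^2=L^2(\cG,m)$ we write
\[\|u\|_x=\|\1_xu\|,\qquad X(x,y)=\1_xX\1_y,\qquad X_\Lambda=\1_\Lambda X\1_\Lambda,\]
where $X_\Lambda$ acts in $\1_\Lambda L^2$. Finally, $[x,y]=1+\rho(x,y)$.

\subsection{Markov processes and their Schr\"odinger perturbations}

Let $(e^{-tH_0})_{t\ge0}$ be a symmetric sub-Markov semigroup on $L^2$ with densities $p(t,x,y)$. We assume that, for some $\alpha,N>0$ and all $t>0$,
\begin{itemize}
\item[\bf(P1)] $p(t,x,y)\le c(t\wedge1)^{-N}$,
\item[\bf(P2)] $p(t,x,y)\le c(1+t)^N\rho(x,y)^{-d-\alpha}$ when $\rho(x,y)\ge1$.
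\end{itemize}
Sometimes we replace (P2) by
\begin{itemize}
\item[\bf(P3)] $p(t,x,y)\le c\,e^{ct-\rho(x,y)/c}$ when $\rho(x,y)\ge1$.
\end{itemize}
Conditions (P1) and (P3) show that $p$ is bounded on $\{\rho\ge1\}$, and hence
\begin{equation}\label{interp}
p(t,x,y)\le Ce^{s(ct-\rho(x,y)/c)},\qquad 0\le s\le1,\quad\rho(x,y)\ge1.
\end{equation}
Taking $s=1/(1+t)$ we get (P2) for every $\alpha$, with a larger $N$. These conditions are verified for subordinate Brownian motions in Section \ref{sec:ex}.

Let $\omega$ be a Poisson point process with intensity $\nu m$, $\nu>0$, and law $\Q$. Put
\[V^\omega(x)=\sum_{y\in\omega}W(x,y),\qquad H=H_0+V^\omega,\]
where the profile $W$ is measurable and, for some $\theta,\rho_0>0$,
\begin{itemize}
\item[\bf(W)] $0\le W(x,y)\le c[x,y]^{-d-\theta}$ always, and $W(x,y)\ge c^{-1}[x,y]^{-d-\theta}$ when $\rho(x,y)\ge\rho_0$.
\end{itemize}
The operator $H$ is the form sum. Almost surely $V^\omega\le C(\omega)[o,\cdot]^{d+\theta}$. So for $\theta<2\alpha$ the form domain contains $e^{-tH_0}f$ whenever $f\in L^2$ has bounded support, and is dense. Our result is the following.

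\begin{theo}\label{main}
Assume {\bf(G)}, {\bf(P1)}, {\bf(P2)} and {\bf(W)}. Let $\nu>0$ and
\[0<\theta<\alpha+\min\{\alpha,d/2\},\qquad0<\beta<\alpha-(\theta-d/2)_+.\]
There are nonrandom $E_0,\eta>0$ such that the following hold almost surely, with $I=[0,E_0)$.
\begin{itemize}
\item[(a)] The spectrum of $H$ in $I$ is pure point. The eigenvalues in $I$ have finite multiplicity, and all their eigenfunctions satisfy $[o,\cdot]^\beta\psi\in L^2$.
\item[(b)] For every $f\in L^2$ with bounded support, $\ \sup_{t\in\mathbb R}\big\|[o,\cdot]^\eta e^{-itH}\1_I(H)f\big\|<\infty$.
\end{itemize}
If {\bf(P3)} holds, then every $\theta>0$ is allowed, and there is a nonrandom $\mu>0$ such that all these eigenfunctions satisfy $e^{\mu\rho(o,\cdot)/4}\psi\in L^2$.
\end{theo}

\begin{rem}{\rm
If the semigroup is conservative, then $I$ contains infinitely many points of the spectrum. Indeed, let $f$ be $(1-\rho(x,\cdot)/r)_+$, normalized in $L^2$. By (P2), $\langle f,e^{-H_0}f\rangle\to1$ as $r\to\infty$, uniformly in $x$. By Duhamel's formula,
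\[\langle f,e^{-H}f\rangle\ge\langle f,e^{-H_0}f\rangle-\int_0^1\langle e^{-sH_0}f,V^\omega e^{-(1-s)H_0}f\rangle\,{\rm d}s.\]
In a fixed sequence of disjoint balls of radius $R$, take the first one without Poisson points and let $x$ be its centre. Given $x$, the mean of $V^\omega$ is bounded, and is $O(R^{-\theta})$ on $B(x,R/2)$. So the mean of the integral tends to zero as $R\to\infty$, and the spectrum of $H$ almost surely begins at $0$. Since $V^\omega>0$, zero is not an eigenvalue, and hence it is not isolated.}
\end{rem}

\subsection{Reduction to the clearings}

Write $\omega=\omega_*+\sum_{k\ge0}\omega_k$, with independent Poisson processes of intensities $\nu/2$ and $\nu2^{-k-2}$. Let $E_0<1/2$ be small and let $\rho_1=c'E_0^{-1/(d+\theta)}$. If $c'$ is small, a point at distance between $\rho_0+2$ and $\rho_1$ from $x$ produces a potential of at least $2E_0$ on $Q_x$. Let $S_0\subset\Gamma$ be the set of cells for which $\omega_*$ has no such point. The events $\{x\in S_0\}$ are independent at mutual distances larger than $2\rho_1$, and
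\begin{equation}\label{init}
\Q(x\in S_0)\le\exp\big(-E_0^{-d/(d+\theta)}/C\big).
\end{equation}
Put $U=2E_0\1_{S_0}$. For $E\in I$ and a configuration $\omega_*\subset\omega'\subset\omega$ we have $V^{\omega'}+U\ge2E_0$. So we may define
\[G(\omega',E)=(H_0+V^{\omega'}+U-E)^{-1},\qquad T(\omega',E)=2E_0\,G(\omega',E)_{S_0}.\]
The second one is the Birman--Schwinger operator. Let $\|\cdot\|_*$ be the Schatten norm of order $N+2$, and let
\[J(x,y)=[x,y]^{-d-\alpha}.\]
Since one of $[x,z]$, $[z,y]$ is at least $[x,y]/2$,
\begin{equation}\label{conv}
J(x,z)J(z,y)\le CJ(x,y)\big(J(x,z)+J(z,y)\big).
\end{equation}

\begin{lem}\label{basic}
There is $C_0$ such that, for small $E_0$, the following hold with $K=E_0^{-C_0}$. Let $\Lambda\subset S_0$ be finite, and let $\lambda_1\ge\lambda_2\ge\dots$ be the positive eigenvalues of $T_\Lambda$.
\begin{itemize}
\item[(a)] $\|G(x,y)\|_*\le KJ(x,y)$. Under {\bf(P3)} the right side may be multiplied by $e^{-\mu\rho(x,y)}$, with some $\mu=\mu(E_0)>0$.
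\item[(b)] $\|T(\omega',E)-T(\omega',E')\|\le K|E-E'|$. Adding or deleting a point at distance $r\ge\max\{20,\diam\Lambda\}$ from $\Lambda$ changes $T_\Lambda$ by at most $Kr^{-d-\theta}$ in norm.
\item[(c)] If $V^{\omega'}-E$ is increased, and by at least $t$ on the cells of $\Lambda$, then each $1/\lambda_i$ increases by at least $t$.
\end{itemize}
\end{lem}

\pf The semigroup of $H_0+V^{\omega'}+U-E$ has a nonnegative kernel bounded by $e^{-E_0t}p(t,x,y)$. If $\rho(x,y)\ge5$, then (a) follows from (P2), even in the Hilbert--Schmidt norm. For the exponential version use (\ref{interp}) with $s=E_0/2c$. For nearby cells, interpolate between the operator and Hilbert--Schmidt norms. By (P1), the semigroup multiplied by $\1_x$ has $*$-norm at most $Ce^{-E_0t}(t\wedge1)^{-N/(N+2)}$, which is integrable.

The first part of (b) is the resolvent identity. For the second it suffices, by the same identity, to bound $\|W(\cdot,y)^{1/2}G\1_\Lambda\|^2$ for both configurations. The cells farther than $r/2$ from $y$ contribute at most $Cr^{-d-\theta}\|G\|^2$. By (a), the others contribute at most $E_0^{-C}\#\Lambda\,r^{-2d-2\alpha}\le E_0^{-C'}r^{-d-2\alpha}$. As $\theta<2\alpha$, we get (b) after increasing $C_0$.

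In (c) the new resolvent is at most $(G^{-1}+t\1_\Lambda)^{-1}$, whose restriction to $\Lambda$ is $G_\Lambda(1+tG_\Lambda)^{-1}$. Apply the min-max principle and recall that $2E_0<1$. \qed

Let $\cB$ be the Banach space of functions with $\sum_xJ(o,x)\|\psi\|_x<\infty$. It contains $L^2$ densely. By (\ref{conv}), $G(E)=G(\omega,E)$ extends to a bounded operator on $\cB$. We call $\psi\in\cB$ a \emph{solution at energy $E$} if
\begin{equation}\label{sol}
\psi=G(E)U\psi.
\end{equation}
The solutions in $L^2$ are exactly the eigenfunctions of $H$. By (P1) and domination,
\begin{equation}\label{trace}
\tr\big(\1_x\1_I(H)\1_x\big)\le C.
\end{equation}

\begin{lem}\label{expansion}
There is a finite measure $\sigma$ on $I$, with the same null sets as the spectral resolution of $H$ in $I$, and for $\sigma$-almost every $E$ there are solutions $\psi_{E,i}$ at energy $E$, not all zero, such that
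\[\tr\big(\1_x\1_\Delta(H)\1_x\big)=\int_\Delta\sum_i\|\psi_{E,i}\|_x^2\,\sigma({\rm d}E),\qquad x\in\Gamma,\quad\Delta\subset I\ \mbox{Borel}.\]
\end{lem}

\pf This is the usual eigenfunction expansion. Let $\chi=\sum_xJ(o,x)^{1/2}\1_x$. Then $\chi^{-1}$ maps $L^2$ boundedly into $\cB$. By (\ref{trace}), $\Delta\mapsto\chi\1_\Delta(H)\chi$ is a positive trace class valued measure. Let $\sigma$ be its trace and $\Pi(E)\ge0$ its density, so that $\tr\Pi(E)=1$. We have $\1_\Delta(H)=G(0)(H+U)\1_\Delta(H)$. Apply this to $\chi f$, with $f$ in a countable dense set, and compare densities. For almost every $E$, every $\psi\in\chi^{-1}{\rm Ran}\,\Pi(E)$ then satisfies $\psi=G(0)(E+U)\psi$. The resolvent identity, which extends to $\cB$, gives (\ref{sol}). Finally write $\Pi(E)=\sum_i\langle\cdot,f_{E,i}\rangle f_{E,i}$ with eigenvectors $f_{E,i}$, and put $\psi_{E,i}=\chi^{-1}f_{E,i}$. \qed

\section{Resonant sets}

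\subsection{Scales, windows and spare points}

Choose $\gamma$ with $(\theta-d/2)_+<\gamma<\min\{\theta,\alpha-\beta\}$. Then choose $a>1$ so close to $1$ that
\begin{equation}\label{par}
ad<d+\gamma,\qquad d+\theta-\frac{d+\gamma}a<\frac d2,\qquad(a-1)(d+\gamma)<\alpha-\gamma.
\end{equation}
Next come, in this order, a small $\e>0$, large integers $L_1,L_2,L_3,L_4$, and a small $E_0$. The constants denoted by $C$, and those in $O(\e)$, may depend on $a$ but not on these later choices. All inequalities below are meant for $\e$ and $E_0$ small enough. Put $\ell_k=K^{a^k/\e^2}$ and $\delta_k=\ell_k^{-d-\gamma}$ for $k\ge-1$. For $k\ge0$ put
\[n_k=\ell_k^\e,\qquad D_k=n_k^2\ell_k,\qquad R_k=n_k^3\ell_k,\qquad M_k=\big\lceil\delta_{k-1}D_k^{d+\theta}/n_k\big\rceil.\]
Thus $\ell_{k+1}=\ell_k^a$, $K\le n_k^\e$ and $2R_k\le\ell_{k+1}$.

The \emph{windows of level $k$} are the half-open dyadic subintervals of $I$ of a fixed length $\tau_k\in[\delta_k/2n_k,\delta_k/n_k]$. Windows of different levels are nested.

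For each $k$, partition $\cG$ into \emph{blocks of level $k$}, the Voronoi cells of a maximal $D_k$-separated set. Realize $\omega_k$ on a block $F$ as the first $N_F$ terms of an i.i.d.\ sequence, where $N_F$ is an independent Poisson variable. Write
\[N_F=M_kN'_F+s_F,\qquad0\le s_F<M_k.\]
The last $s_F$ points are the \emph{spare points} of $F$, and are said to have level $k$.

By (G) and the second inequality in (\ref{par}), the mean of $N_F$ is at least $M_k^2$. Hence all its point probabilities are at most $1/M_k$. The Poisson law is unimodal. So in each run $\{M_kn,\dots,M_kn+M_k-1\}$, with at most three exceptions, the largest probability is at most the average over the next run towards the mode. Therefore
\[\sum_n\max_{0\le s<M_k}\Q(N_F=M_kn+s)\le4/M_k.\]
Let $F_1,\dots,F_q$ be distinct blocks of level $k$, and let $\bs=(s_{F_1},\dots,s_{F_q})$. For every nonnegative random variable $f$ we obtain
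\begin{equation}\label{digits}
\mathbb E_\Q f\le(4/M_k)^q\,\sup\sum_{\bs}f,
\end{equation}
where the supremum is over all the remaining variables, including the $N'_{F_i}$.

\subsection{The construction}

For $E\in I$ we define sets $S_0\supset S_1(E)\supset S_2(E)\supset\dots$ Suppose that $S_k$ is known. Join two of its cells when their distance is at most $\ell_k$, and call the connected components \emph{clusters of level $k$}. A cluster is \emph{sparse} if $\#(S_k\cap B(x,D_k))\le n_k$ for each of its cells $x$. It then has at most $n_k$ cells and diameter at most $n_k\ell_k$. For a sparse cluster $\cC$ let
\[\Lambda(\cC)=\cC\cup\bigcup\big\{\Lambda(\cC'):\ \cC'\mbox{ was released at a level below }k,\ \rho(\cC,\cC')\le\ell_k/4\big\}.\]
By induction, $\Lambda(\cC)$ lies within distance $\ell_k/2$ of $\cC$.

Let $\omega(\cC)$ be obtained from $\omega$ by deleting, for every $l>k$, the spare points of all blocks of level $l$ at distance at least $D_l$ from $\cC$. Let $E^{(k)}$ be the left endpoint of the window of level $k$ containing $E$. The \emph{test operator} of $\cC$ is
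\[T\big(\omega(\cC),E^{(k)}\big)_{\Lambda(\cC)}.\]
We call $\cC$ \emph{resonant} if this operator has an eigenvalue in $[1-\delta_k,1+\delta_k]$. Otherwise $\cC$ is \emph{released}. Removing the released clusters from $S_k$ gives $S_{k+1}$, which is constant on each window of level $k$. We put $S_\infty(E)=\bigcap_kS_k(E)$.

The deletion of spare points serves the following purpose.

\begin{lem}\label{local}
Let $F$ be a block of level $k$. At distance more than $5D_k$ from $F$, the sets $S_l$, the sparse clusters $\cC$ of level $l$ and the sets $\Lambda(\cC)$, for all $l\le k$, do not depend on $s_F$.
\end{lem}

\pf Whether a cell $x$ lies in a sparse cluster $\cC$ of level $l$, and what $\cC$ and $\Lambda(\cC)$ are, is determined by the earlier stages within $B(x,2D_l)$. If $l<k$ and $\rho(\cC,F)\ge D_k$, then $\omega(\cC)$ does not depend on $s_F$. So by induction on $l\le k$, the stages before $l$ do not depend on $s_F$ at distance more than $D_k+4\sum_{j<l}D_j$ from $F$. This number is at most $2D_k$. \qed

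The deletion changes the operator very little. Let $\cC$ be sparse of level $k$. Call $(\omega',E')$ \emph{close for $\cC$} if $E'$ is in the same window of level $k$ as $E$, and $\omega\setminus\omega'$ consists of spare points, each of some level $l>k$ and at distance at least $D_l/2$ from $\Lambda(\cC)$. By Lemma \ref{basic}(b), summed over blocks,
\[\big\|T(\omega',E')_{\Lambda(\cC)}-T(\omega,E)_{\Lambda(\cC)}\big\|\le K\tau_k+CK\sum_{l>k}M_lD_l^{-d-\theta}\le\delta_k/4.\]
The pair in the test of $\cC$ is close for $\cC$, and also for all released clusters inside $\Lambda(\cC)$. It follows that
\begin{equation}\label{stable}
\big\|(1-T(\omega',E')_{\Lambda(\cC)})^{-1}\big\|\le2/\delta_k\quad\mbox{if $\cC$ is released at level $k$ and $(\omega',E')$ is close for $\cC$.}
\end{equation}
This applies in particular to the true pair $(\omega,E)$.

\subsection{Elimination of released clusters}

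A set $A\subset S_0$ is \emph{complete} if it is a finite union of sets $\Lambda(\cC)$ with $\cC$ released. The next lemma is proved in the Appendix.

\begin{lem}\label{elim}
Let $A$ be complete. Let $T$ be a self-adjoint operator on $\1_{S_0}L^2$ with $\|T(x,y)\|_*\le2KJ(x,y)$. Suppose that $\|(1-T_{\Lambda(\cC)})^{-1}\|\le4/\delta_k$ for every $k$ and every cluster $\cC\subset A$ released at level $k$. Then $1-T_A$ is invertible. Put
\[P^A=(1-T_A)^{-1}\1_AT\1_{S_0\setminus A},\qquad T^A=T_{S_0\setminus A}+\1_{S_0\setminus A}T\1_AP^A.\]
For $x,y\in S_0\setminus A$ and $z\in A$ the following hold.
\begin{itemize}
\item[(a)] $\|T^A(x,y)\|_*\le4KJ(x,y)$.
\item[(b)] $\sum_{z\in A}\|P^A(z,y)\|\,[z,y]^\beta\le1$.
\item[(c)] $\|P^A(z,y)\|\le\ell_l^CJ(z,y)$, where $l$ is the largest integer such that a cluster of $A$ released at level $l$ is within distance $\ell_l/4$ of $z$. If $z$ lies in a released cluster of the highest level occurring in $A$, then $C$ may be replaced by $d+\gamma+O(\e)$.
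\item[(d)] Suppose that $f$ is constant on every released cluster, and that the blocks $e^{f(x)-f(y)}T(x,y)$ also have $*$-norm at most $2KJ(x,y)$. Then $\sum_{z\in A}\|P^A(z,y)\|e^{f(z)-f(y)}\le1$.
\end{itemize}
\end{lem}

\begin{lem}\label{count}
The test operator of a sparse cluster of level $k$ has at most $\ell_k^{O(\e)}$ eigenvalues within distance $\delta_{k-1}/10$ of $1$.
\end{lem}

\pf Let $T=T(\omega(\cC),E^{(k)})$ and $A=\Lambda(\cC)\setminus\cC$, which is complete. By (\ref{stable}), Lemma \ref{elim} applies to $T/s$ whenever $|s-1|\le\delta_{k-1}/5$. The number of eigenvalues of $T_{\Lambda(\cC)}$ above $s$ is the negative index of $1-T_{\Lambda(\cC)}/s$. By block elimination this is the sum of the negative indices of $1-T_A/s$ and of $1-((T/s)^A)_\cC$. The first does not depend on $s$, because $1-T_A/s$ stays invertible. The second lies between $0$ and $(4Kn_k^2)^{N+2}$, by Lemma \ref{elim}(a). Compare the two extreme values of $s$. \qed

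\begin{lem}\label{windows}
Let $1\le k\le l$, let $x\in S_0$, and let $w$ be a window of level $k-1$. Consider the windows of level $l$ inside $w$ on which $x\in S_l$ and the clusters of $x$ of levels $k,\dots,l-1$ are sparse. Their number is at most $\ell_l^{O(\e)}\delta_{l-1}/\delta_l$.
\end{lem}

\pf Suppose that $x$ lies in a sparse cluster $\cC$ of level $j$ on a window of level $j-1$. On this window $\cC$, $\Lambda(\cC)$ and $\omega(\cC)$ are fixed. As the energy varies in it, the eigenvalues $\lambda_i$ of the test operator move by at most $K\tau_{j-1}$. By Lemma \ref{count}, only $\ell_j^{O(\e)}$ indices $i$ can cause a resonance. By Lemma \ref{basic}(c), each does so on at most $C\delta_j/\tau_j\le Cn_j$ windows of level $j$. So $x\in S_{j+1}$ on at most $\ell_j^{O(\e)}$ of these windows. Multiply over $k\le j<l$, using $\prod_{j<l}\ell_j\le\ell_l^{1/(a-1)}$. Then multiply by $\tau_{l-1}/\tau_l$. \qed

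\section{Upper bounds for the probability of resonances}

For $x\in\Gamma$ and a fixed energy define the events
\begin{align*}
\cR_k(x)&=\{\mbox{a resonant sparse cluster of level $k$ meets }B(x,\ell_k)\},\\
\cO_k(x)&=\{\#(S_k\cap B(x,3D_k))>n_k\}.
\end{align*}
If a nonsparse cluster of level $k$ meets $B(x,\ell_k)$, then $\cO_k(x)$ occurs. So if $S_{k+1}$ meets $B(x,\ell_k)$, one of the two events occurs.

\subsection{Joint bound for resonant clusters}

Using (G), fix for each $x$ a block $F_k(x)$ of level $k$ contained in $B(x,CD_k)\setminus B(x,10D_k)$.

\begin{prop}\label{joint}
There are numbers $\pi_k=\ell_k^{O(\e)}\delta_k/\delta_{k-1}$ with the following property. Let $E\in I$, and let $x_1,\dots,x_q$ be $R_k$-separated. Fix all variables except $\bs=(s_{F_k(x_i)})_{i\le q}$. Then all the events $\cR_k(x_i)$ occur for at most $(\pi_kM_k/4)^q$ values of $\bs$. In particular,
\[\Q\Big(\bigcap_{i\le q}\cR_k(x_i)\Big)\le\pi_k^q.\]
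\end{prop}

\pf By Lemma \ref{local}, the sparse clusters meeting $B(x_i,\ell_k)$ and their sets $\Lambda$ do not depend on $\bs$. There are at most $C$ of them for each $i$. Choose one, $\cC_i$. By Lemma \ref{basic}(b), its test operator differs from its value at $\bs=0$ by at most $CKM_kD_k^{-d-\theta}\le\delta_{k-1}/20$. By Lemma \ref{count} at $\bs=0$, only $\ell_k^{O(\e)}$ eigenvalue indices can make $\cC_i$ resonant. Choose one such index for each $i$, and call the corresponding eigenvalue $\lambda^i(\bs)$. Altogether there are at most $\ell_k^{qO(\e)}$ choices.

Suppose that both $\bs$ and $\bs'$ put every $\lambda^i$ in $[1-\delta_k,1+\delta_k]$. Let $t=\max_i|s_i'-s_i|$. We may assume that $s_i'-s_i=t$ for some $i$. First change only the $i$-th coordinate. This adds $t$ points in $F_k(x_i)$, so by (W) it raises the potential on $\Lambda(\cC_i)$ by at least $tD_k^{-d-\theta}/C$. This quantity is less than $1$. By Lemma \ref{basic}(c), $\lambda^i$ drops by at least $tD_k^{-d-\theta}/C'$.

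Now change the other coordinates. Each changes by at most $t$, and the $x_j$ are $R_k$-separated. By Lemma \ref{basic}(b), $\lambda^i$ moves by at most
\[CKtR_k^{-d-\theta}=CKn_k^{-d-\theta}\,tD_k^{-d-\theta},\]
which is less than half of the drop. Hence $t\le C\delta_kD_k^{d+\theta}$.

Since $\gamma<\theta$, we have $\delta_kD_k^{d+\theta}\ge1$. So each choice admits at most $(C\delta_kD_k^{d+\theta})^q$ values of $\bs$. Finally, $\delta_kD_k^{d+\theta}\le M_kn_k\delta_k/\delta_{k-1}$, which gives the first assertion. The second follows from (\ref{digits}). \qed

\subsection{Bound for nonsparse clusters}

Fix a maximal $\ell_k$-separated set $\Gamma_k\subset\Gamma$. A ball of radius $8R_{k+1}$ contains at most $N_k=\ell_k^{(a-1)d+O(\e)}$ of its points. Put $\kappa=\frac12(a-1)\big(\frac{d+\gamma}a-d\big)$, which is positive by (\ref{par}). Then
\begin{equation}\label{gain}
\ell_k^{O(\e)}N_k\,\delta_k/\delta_{k-1}\le\ell_k^{-\kappa}.
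\end{equation}
We choose $L_1$ so that $a^{-L_1}\le\e/4d$.

\begin{prop}\label{crowd}
For every $E\in I$, $k\ge0$ and $R_k$-separated $x_1,\dots,x_q$,
\[\Q\Big(\bigcap_{i\le q}\cO_k(x_i)\Big)\le\ell_k^{-L_3q}.\]
\end{prop}

\pf For $j\ge0$, a \emph{crowd of level $j$} is an $R_j$-separated set of $L_4$ points of $\Gamma_j$, of diameter at most $8R_{j+1}$, such that either $\cR_j$ occurs at all of them or $\cO_j$ occurs at all of them. These are the two \emph{types} of crowds. Put $R_{-1}=K$. A crowd of level $-1$ is an $R_{-1}$-separated set of $L_4$ cells of $S_0$, of diameter at most $8R_0$.

Let $j_0=\max\{k-L_1,-1\}$. We claim that on $\cO_k(x)$ the ball $B(x,4D_k)$ contains a crowd of some level $j\in[j_0,k-1]$. Suppose not, and let $Y=S_k\cap B(x,3D_k)$. For $0\le j<k$, every cell of $Y$ belongs to $S_{j+1}$. So it is within $\ell_j$ of a point of $\Gamma_j$ at which $\cR_j$ or $\cO_j$ occurs. Taking maximal $R_j$-separated sets of such points, we see that a part of $Y$ lying in a ball of radius $2R_{j+1}$ is covered by $2L_4$ balls of radius $2R_j$. The same holds for $j=-1$. Iterating this from $j=k-1$ down to $j_0$ gives
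\[\#Y\le C(2L_4)^{L_1}R_{j_0}^d\le C(2L_4)^{L_1}n_k^{1/2}\le n_k,\]
a contradiction.

We now use induction on $k$. If all the events $\cO_k(x_i)$ occur, then $q'=\lceil q/2L_1\rceil$ of the balls $B(x_i,4D_k)$ contain crowds of the same level $j$ and the same type. The union of these crowds is $R_j$-separated. If $j\ge0$, a prescribed union has probability at most $\pi_j^{L_4q'}$. For the first type this is Proposition \ref{joint}. For the second it is the induction hypothesis, since $\ell_j^{-L_3}\le\pi_j$. Each crowd has at most $\ell_k^{2d}N_j^{L_4}$ possible positions, and $N_j\pi_j\le\ell_j^{-\kappa}$ by (\ref{gain}). For $j=-1$ we use independence and $CR_0^d\,\Q(x\in S_0)\le\ell_0^{-\kappa}$, which follows from (\ref{init}). In all cases the probability is at most
\[2L_1\,2^q\Big(\ell_k^{\,2d-\kappa L_4a^{-L_1}}\Big)^{q'}.\]
This is at most $\ell_k^{-L_3q}$ if $L_4$ is large. \qed

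\subsection{Bounds valid for all energies}

Put $r_k=\ell_k^{L_2}$, where $L_2\ge\max\{2a,a^{L_1}\}$.

\begin{prop}\label{allE}
Almost surely there is $k_0\ge1$ such that, for all $k\ge k_0$ and all $E\in I$:
\begin{itemize}
\item[(i)] every cluster of level $k$ meeting $B(o,2r_k)$ is sparse;
\item[(ii)] if $x\in S_{k+1}\cap B(o,n_k)$, then no $y\in S_{k+1}$ satisfies $2R_k\le\rho(x,y)\le2R_{k+1}$.
\end{itemize}
\end{prop}

\pf By Proposition \ref{crowd}, (i) fails with probability at most $C\tau_k^{-1}r_k^d\ell_k^{-L_3}$. This is summable if $L_3$ is large.

Suppose that (i) holds at levels $k-L_1,\dots,k$ and that (ii) fails on a window $w$ of level $k$. The clusters of $x$ at these levels are sparse, and so is the cluster of $y$ at level $k$. Take $y'\in\Gamma_k$ within $\ell_k$ of $y$. Then $R_k\le\rho(x,y')\le3R_{k+1}$, and both $\cR_k(x)$ and $\cR_k(y')$ occur on $w$.

Fix $x$ and $y'$. Call a window of level $k$ \emph{relevant} if on it $x\in S_k$ and the clusters of $x$ of levels $k-L_1,\dots,k-1$ are sparse. There are $\ell_k^{O(\e)}$ windows of level $k-L_1-1$, by the choice of $L_1$. So by Lemma \ref{windows} there are at most $\ell_k^{O(\e)}\delta_{k-1}/\delta_k$ relevant windows. By Lemma \ref{local}, relevance does not depend on $s_{F_k(x)}$ or $s_{F_k(y')}$.

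Let $f$ be the number of relevant windows on which $\cR_k(x)$ and $\cR_k(y')$ both occur. Proposition \ref{joint} with $q=2$, together with (\ref{digits}), gives
\[\mathbb E_\Q f\le\ell_k^{O(\e)}\frac{\delta_{k-1}}{\delta_k}\,\pi_k^2\le\ell_k^{O(\e)}\frac{\delta_k}{\delta_{k-1}}.\]
There are $\ell_k^{O(\e)}$ choices of $x$ and at most $N_k$ choices of $y'$. By (\ref{gain}) the total is at most $\ell_k^{-\kappa}$. The Borel--Cantelli lemma completes the proof. \qed

\section{Localization}\label{sec:loc}

We now prove Theorem \ref{main}. Fix a realization as in Proposition \ref{allE}; the rest of the argument is deterministic. The sign $\lesssim$ hides factors that may depend on all the parameters.

Let $\psi$ be a solution at energy $E$. By (\ref{sol}), $\1_{S_0}\psi$ is a fixed point of $T(\omega,E)$. By (\ref{stable}), Lemma \ref{elim} applies to this operator. So for every complete $A$,
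\begin{equation}\label{poisson}
\1_z\psi=\sum_{y\in S_0\setminus A}P^A(z,y)\psi,\qquad z\in A.
\end{equation}
The series converges because $\psi\in\cB$. For $r\ge1$ define the Borel set
\[\cN_r=\{E\in I:\ S_\infty(E)\cap B(o,r)=\emptyset\}.\]

\medskip
\noindent\textsc{Step 1. Solutions decay when $S_\infty\ne\emptyset$.} Let $E\in I\setminus\cN_r$ and $x^*\in S_\infty\cap B(o,r)$. Let $k\ge k_0$ be the smallest integer with $n_k\ge r$. Applying Proposition \ref{allE}(ii) at all levels from $k$ on, we get
\[S_\infty\subset B(x^*,2R_k).\]
For large $r$ this ball is contained in $B(o,r^{b})$, with a nonrandom $b$.

A cluster released at level $l$ is at distance more than $\ell_l$ from $x^*$. So for fixed $z$ the integer $l$ in Lemma \ref{elim}(c) is bounded uniformly in $A$. Let $A$ increase to $S_0\setminus S_\infty$ in (\ref{poisson}). The terms with $y\notin S_\infty$ are then bounded by a constant times a tail of the convergent series $\sum_yJ(z,y)\|\psi\|_y$. Therefore
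\begin{equation}\label{limit}
\1_z\psi=\lim_A\sum_{y\in S_\infty}P^A(z,y)\psi,\qquad z\in S_0\setminus S_\infty.
\end{equation}
Lemma \ref{elim}(b) and Fatou's lemma bound $\sum_{z\in S_0}[o,z]^\beta\|\psi\|_z$ by $2\sum_{y\in S_\infty}[o,y]^\beta\|\psi\|_y$. By (\ref{sol}) and $\beta<\alpha$,
\begin{equation}\label{decay}
\big\|[o,\cdot]^\beta\psi\big\|\lesssim\sum_{z\in\Gamma}[o,z]^\beta\|\psi\|_z\lesssim\sum_{y\in S_\infty}[o,y]^\beta\|\psi\|_y.
\end{equation}
In particular, every solution at such an energy is an eigenfunction.

\medskip
\noindent\textsc{Step 2. The set $\cN_r$ has small spectral measure.} Let $r=r_{k^*}$ with $k^*$ large, and put
\[h(x,\Delta)^2=\tr\big(\1_x\1_{\Delta\cap\cN_r}(H)\1_x\big).\]
This is a measure in $\Delta$, and $h\le C$ by (\ref{trace}).

Let $w$ be a window of level $l$, and let $x\in S_0\setminus S_{l+1}(w)$. Let $A$ increase to $S_0\setminus S_{l+1}(w)$ in (\ref{poisson}), and use Lemma \ref{elim}(c). This bounds $\|\psi\|_x$ for every solution with energy in $w$. By Lemma \ref{expansion} and Minkowski's inequality,
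\begin{equation}\label{transfer}
h(x,w)\le\ell_l^C\sum_{y\in S_{l+1}(w)}J(x,y)\,h(y,w).
\end{equation}
If $x$ is released exactly at level $l$, then $C$ may be replaced by $d+\gamma+O(\e)$.

For $k\ge k_0$ define
\[\Theta_k=\sup\big\{h(x,w):\ w\mbox{ is a window of level }k-1,\ x\in S_k(w)\cap B(o,r_k)\big\}.\]
Let $k\le k^*$, and let $x,w$ be as in this supremum. At every energy in $\cN_r$ the cell $x$ is eventually released. So $w\cap\cN_r$ is covered by windows $w'\subset w$, of levels $l\ge k$, such that on $w'$ the cell $x$ is released exactly at level $l$. By Proposition \ref{allE}(i) and Lemma \ref{windows}, at most $\ell_l^{(a-1)(d+\gamma)+O(\e)}$ of them have level $l$.

Apply (\ref{transfer}) to such a window $w'$. The cells $y\in S_{l+1}\cap B(x,r_l)$ lie in $B(o,r_{l+1})$, and in sparse clusters of level $l$ different from that of $x$. These clusters are $\ell_l$-separated, so the sum of $J(x,y)$ over them is at most $Cn_l\ell_l^{-d-\alpha}$. The sum over the remaining $y$ is at most $Cr_l^{-\alpha}$. Hence
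\[h(x,w')\le\ell_l^{\gamma-\alpha+O(\e)}\,\Theta_{l+1}+\ell_l^{C-\alpha L_2}.\]
We add the squares and use the third inequality in (\ref{par}):
\begin{equation}\label{contract}
\Theta_k^2\le\sum_{l\ge k}\Big(\ell_l^{\gamma-\alpha}\,\Theta_{l+1}^2+\ell_l^{C-2\alpha L_2}\Big),\qquad k_0\le k\le k^*.
\end{equation}

Let $k_0\le k_1\le k^*$ and $\Theta=\max_{k_1\le k\le k^*}\Theta_k$. In (\ref{contract}), the terms containing $\Theta_{l+1}$ with $l<k^*$ add up to at most $\Theta^2/2$. For $l\ge k^*$ we use $\Theta_{l+1}\le C$. Thus
\[\Theta^2\le C\ell_{k^*}^{\gamma-\alpha}+C\ell_{k_1}^{C-2\alpha L_2}.\]
Now take $x\in S_0\cap B(o,\ell_{k_1})$ and a window $w$ of level $k_1-1$. Either $x\in S_{k_1}(w)$, or (\ref{transfer}) applies. In both cases $h(x,w)\le\ell_{k_1}^C(\Theta+r_{k_1}^{-\alpha})$. Summing the squares over $w$ gives
\[h(x,I)^2\le\ell_{k_1}^{C_1}\Big(\ell_{k^*}^{\gamma-\alpha}+\ell_{k_1}^{-2\alpha L_2}\Big),\]
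where $C_1$ does not depend on $L_2$. We require that $2\alpha L_2\ge C_1+1$, and take $k^*-k_1$ to be a constant with $a^{k^*-k_1}(\alpha-\gamma)\ge C_1+1$. Then $h(x,I)^2\le2/\ell_{k_1}$, and $\ell_{k_1}$ is a fixed power of $r$.

For an arbitrary cell $x$, (\ref{sol}) gives $h(x,I)\le K\sum_{y\in S_0}J(x,y)h(y,I)$. We split this sum at $\rho(o,y)=\ell_{k_1}$. Since $\cN_r$ decreases in $r$, we conclude that there is a nonrandom $\eta_1>0$ with
\begin{equation}\label{mass}
\tr\big(\1_x\1_{\cN_r}(H)\1_x\big)\le C(x,\omega)\,r^{-2\eta_1},\qquad x\in\Gamma,\quad r\ge1.
\end{equation}

\medskip
\noindent\textsc{Step 3. Proof of (a) and (b).} By (\ref{mass}), the set $\bigcap_r\cN_r$ is $\sigma$-null. By Lemma \ref{expansion} and Step 1, $\sigma$-almost every energy is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. Each eigenvalue is an atom of $\sigma$, hence lies outside $\bigcap_r\cN_r$. So all its eigenfunctions satisfy (\ref{decay}).

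Square (\ref{decay}), sum over an orthonormal basis of eigenfunctions with eigenvalues in $I\setminus\cN_r$, and use (\ref{trace}). For large $r$ we get
\[\big\|[o,\cdot]^\beta\1_{I\setminus\cN_r}(H)\big\|_{\rm HS}\lesssim r^{\eta_2},\qquad\eta_2=b(\beta+d).\]
So this projection has finite rank, which completes the proof of (a). If $f$ has bounded support, then for large $r$ and all $t$, $R$,
\[\big\|\1_{\{\rho(o,\cdot)>R\}}e^{-itH}\1_I(H)f\big\|\le C(f,\omega)\big(r^{-\eta_1}+R^{-\beta}r^{\eta_2}\big).\]
Take $r=R^{\beta/2\eta_2}$ and sum over dyadic $R$. This proves (b) for small $\eta$.

\medskip
\noindent\textsc{Step 4. Exponential decay.} Assume (P3). Given $\theta$, we use (P2) with any $\alpha>\theta$. Let $E$ be an eigenvalue in $I$ and $x^*\in S_\infty(E)$. Define the cost of a chain of cells of $S_0$ as its length, not counting the steps made inside a released cluster. Let $\tilde\rho(x,y)$ be the infimum of the costs of chains from $x$ to $y$. Then $\tilde\rho\le\rho$ is a pseudometric vanishing on released clusters.

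We claim that a chain from $x$ to $y$ which uses only clusters of levels at most $k$ costs at least
\begin{equation}\label{chain}
c_k\rho(x,y)-e_k,\qquad\mbox{where }\tfrac12\le c_k\le1,\quad e_k=2n_k\ell_k.
\end{equation}
We start the induction with $c_{-1}=1$ and $e_{-1}=0$. By taking shortcuts we may assume that the clusters $\cC_1,\dots,\cC_q$ of level $k$ used by the chain are distinct. Let $g_0,\dots,g_q$ be the distances between the endpoints of the remaining pieces of the chain, and let $g=\sum g_i$. Since $g_i>\ell_k$ for $0<i<q$, the cost is at least $(c_{k-1}-e_{k-1}/\ell_k)g-2e_{k-1}$.

Divide the $\cC_i$ into successive maximal runs, each contained in the ball of radius $D_k$ around the cell at which the chain enters the run. By sparseness, the diameters in a run add up to at most $n_k\ell_k$. So the gaps from one run's entry cell to the next add up to at least $D_k/2$. Hence
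\[\rho(x,y)\le g+\sum_i\diam\cC_i\le(1+2/n_k)\,g+n_k\ell_k.\]
This gives (\ref{chain}) with $c_k=(c_{k-1}-e_{k-1}/\ell_k)/(1+2/n_k)$, which stays above $\frac12$.

For large $k$, a cluster released at level $k$ lies in $S_k$ at distance more than $\ell_k\ge2R_{k-1}$ from $x^*$. By Proposition \ref{allE}(ii) at level $k-1$, it is at distance more than $2R_k$. A chain from $x^*$ whose highest level is $k$ thus costs at least $R_k-e_{k-1}\ge e_k$ before it first reaches that level. Together with (\ref{chain}) this yields
\[\tilde\rho(x^*,z)\ge\rho(x^*,z)/4-C(\omega,E),\qquad z\in S_0.\]
By Lemma \ref{basic}(a), we may apply Lemma \ref{elim}(d) with $f=\mu\tilde\rho(x^*,\cdot)$. Then (\ref{limit}) and Fatou's lemma give $\sum_{z\in S_0}e^{\mu\rho(o,z)/4}\|\psi\|_z<\infty$. By (\ref{sol}), the sum over all $z\in\Gamma$ is finite too. This completes the proof of Theorem \ref{main}. \qed

\section{Examples}\label{sec:ex}

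Let $\cG$ satisfy (G) and carry a symmetric diffusion with generator $\Delta$, whose densities obey
\begin{equation}\label{subg}
g(u,x,y)\le cu^{-d/d_w}\exp\Big(-c^{-1}\big(\rho(x,y)^{d_w}/u\big)^{1/(d_w-1)}\Big),\qquad u>0,
\end{equation}
with some $d_w\ge2$. This holds on $\mathbb R^d$, on the Sierpi\'nski gasket \cite{BP}, on nested fractals with the shortest path metric \cite{Kum}, and on generalized Sierpi\'nski carpets \cite{BB}. Let $(\xi_t)$ be a subordinator with Laplace exponent $\phi$. Then $H_0=\phi(-\Delta)$ has densities $p(t,x,y)=\mathbf E\,g(\xi_t,x,y)$.

\begin{prop}\label{sub}
Suppose that $\phi(\lambda)\ge\lambda^s/C$ for all $\lambda\ge1$ and some $s>0$. Then {\bf(P1)} holds. If $\phi(\lambda)\le C\lambda^{\alpha/d_w}$ for $\lambda\le1$, then {\bf(P2)} holds. If $\mathbf Ee^{b\xi_1}<\infty$ for some $b>0$, then {\bf(P3)} holds.
\end{prop}

\pf The first claim follows from
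\[\mathbf E\,\xi_t^{-d/d_w}=C\int_0^\infty e^{-t\phi(\lambda)}\lambda^{d/d_w-1}\,{\rm d}\lambda.\]
Let $r=\rho(x,y)\ge1$. By (\ref{subg}), $g(u,x,y)\le Cr^{-d}(1-e^{-u/r^{d_w}})$. Hence $p(t,x,y)\le Ctr^{-d}\phi(r^{-d_w})$, which gives the second claim. By (\ref{subg}) and Young's inequality, $g(u,x,y)\le Ce^{bu-r/C}$. Since $\mathbf Ee^{b\xi_t}=(\mathbf Ee^{b\xi_1})^t$, the third claim follows. \qed

\begin{exam}{\rm Theorem \ref{main} applies to the following operators on all the spaces above.
\begin{itemize}
\item[(1)] \emph{Brownian motion}, $\phi(\lambda)=\lambda$. Every $\theta>0$ is allowed, and the decay is exponential.
\item[(2)] \emph{Relativistic stable processes}, $\phi(\lambda)=(\lambda+\vartheta^{d_w/\varsigma})^{\varsigma/d_w}-\vartheta$, with $\vartheta>0$ and $\varsigma\in(0,d_w)$. The subordinator has an exponential moment, so the conclusion is the same as in (1).
\item[(3)] \emph{Stable processes}, $\phi(\lambda)=\lambda^{\alpha/d_w}$, with any $\alpha\in(0,d_w)$ and $\theta<\alpha+\min\{\alpha,d/2\}$. If $\theta\le d/2$, every $\beta<\alpha$ can be reached.
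\item[(4)] \emph{Mixtures of stable subordinators, with or without drift.} The conclusion of (3) holds, with $\alpha$ the smallest stability index. More generally, Proposition \ref{sub} applies under each of the assumptions (U1)--(U3) of \cite{KPP}.
\end{itemize}}
\end{exam}

\begin{exam}{\rm
The profile $W(x,y)=(1+\rho(x,y))^{-d-\theta}$ satisfies (W). So does every bounded nonnegative profile for which $W(x,y)\rho(x,y)^{d+\theta}$ has positive lower limit and finite upper limit as $\rho(x,y)\to\infty$. The profile may take only countably many values. The geometric condition (W3) of \cite{KPP} is not needed.}
\end{exam}

\section{Appendix: proof of the elimination lemma}

We prove Lemma \ref{elim} by induction on the highest level $k$ of a released cluster in $A$. For $A=\emptyset$ there is nothing to prove. Let $Z$ be the union of the clusters of $A$ released at level $k$. Then $A'=A\setminus Z$ is complete and has lower levels only. The constants in (a) and (b) will grow slightly at each step, and we check at the end that they stay within the stated bounds. Put $\zeta_k=\ell_k^{\gamma-\alpha+O(\e)}$.

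Unwinding the definition of $\Lambda$ shows that a complete set which meets a released cluster $\cC$ contains $\Lambda(\cC)$. Consequently every $y\in S_0\setminus A$ is at distance more than $\ell_k/4$ from $Z$. Indeed, a cell within that distance of a cluster $\cC\subset Z$ either belongs to $\cC$ or was released earlier, and in both cases it lies in $\Lambda(\cC)$.

The clusters in $Z$ are $\ell_k$-separated and have at most $n_k$ cells. So if $Z'$ is a union of some of them and $\rho(x,Z')\ge\ell_k/4$, then
\begin{equation}\label{sparse}
\sum_{z\in Z'}J(x,z)[x,z]^s\le Cn_k\ell_k^{s-d-\alpha},\qquad s\in\{0,\beta\}.
\end{equation}

\medskip
\noindent\textsc{Step 1. The diagonal blocks.} Let $\cC\subset Z$ be a cluster and $A_\cC=\Lambda(\cC)\setminus\cC\subset A'$. The inverse of $1-(T^{A_\cC})_\cC$ is the restriction to $\cC$ of $(1-T_{\Lambda(\cC)})^{-1}$. So its norm is at most $4/\delta_k$. Eliminating $A_\cC$ first and the rest of $A'$ afterwards gives
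\[T^{A'}(x,y)-T^{A_\cC}(x,y)=\sum_{z\in A'\setminus A_\cC}T^{A_\cC}(x,z)P^{A'}(z,y),\qquad x,y\in\cC.\]
Every $z$ in this sum is at distance more than $\ell_k/4$ from $\cC$. By (a) for $A_\cC$ and (b) for $A'$, the sum has norm at most $4K(\ell_k/4)^{-d-\alpha}$. As $\gamma<\alpha$, this is less than $\delta_k/8n_k$. Hence
\[\big\|(1-(T^{A'})_\cC)^{-1}\big\|\le8/\delta_k.\]

\medskip
\noindent\textsc{Step 2. The interaction between clusters.} Write $1-(T^{A'})_Z=\mathsf D-\mathsf O$, where $\mathsf D$ is the direct sum of the blocks from Step 1. By (a) for $A'$, (\ref{sparse}) and the Schur test, $\|\mathsf O\|\,\|\mathsf D^{-1}\|\le\zeta_k<\frac12$. So $\mathsf D-\mathsf O$ is invertible, and hence so is $1-T_A$. For $y\in S_0\setminus A$,
\[\1_ZP^A\1_y=\sum_{n\ge0}\mathsf D^{-1}(\mathsf O\mathsf D^{-1})^n\,\1_ZT^{A'}\1_y.\]
Measure an operator $X=\1_ZX\1_y$ by the norm $\sup_{z\in Z}\|X(z,y)\|/J(z,y)$. On one cluster, $J(\cdot,y)$ varies by a factor of at most $(Cn_k)^{d+\alpha}$. So $\mathsf D^{-1}$ multiplies this norm by at most $\ell_k^{d+\gamma+O(\e)}$. By (\ref{conv}) and (\ref{sparse}), $\mathsf O$ multiplies it by at most $\ell_k^{-d-\alpha+O(\e)}$. Summing the series, we obtain
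\begin{equation}\label{top}
\|P^A(z,y)\|\le\ell_k^{d+\gamma+O(\e)}J(z,y),\qquad z\in Z.
\end{equation}
This is the second assertion of (c).

\medskip
\noindent\textsc{Step 3. The conclusion.} For $y\in S_0\setminus A$ we have
\begin{align*}
T^A(x,y)&=T^{A'}(x,y)+\sum_{z\in Z}T^{A'}(x,z)P^A(z,y),&&x\in S_0\setminus A,\\
P^A(x,y)&=P^{A'}(x,y)+\sum_{z\in Z}P^{A'}(x,z)P^A(z,y),&&x\in A'.
\end{align*}
By (\ref{top}), (\ref{conv}) and (\ref{sparse}), the sum $\sum_{z\in Z}J(x,z)\|P^A(z,y)\|$ is at most $\zeta_kJ(x,y)$ if $\rho(x,Z)>\ell_k/4$. For arbitrary $x$ it is at most $\ell_k^{d+\gamma+O(\e)}J(x,y)$.

So the constant in (a) is multiplied by at most $1+\zeta_k$. It starts at $2K$, and $\prod_k(1+\zeta_k)\le2$, which proves (a). The bound in (c) starts with (\ref{top}) at the level at which the cell is released. At a later level $k$ it is multiplied by at most $1+\zeta_k$ if $k>l$, and by at most $\ell_k^{d+\gamma+1}$ otherwise. Since $\prod_{k\le l}\ell_k\le\ell_l^{a/(a-1)}$, this proves (c).

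For (b), let $b_k$ bound the sum in question for all complete sets with levels below $k$, so that $b_0=0$. Using $[x,y]\le[x,z][z,y]$, (\ref{top}) and (\ref{sparse}), we may take
\[b_{k+1}=b_k+(1+b_k)\,\ell_k^{\beta+\gamma-\alpha+O(\e)}.\]
Since $\beta+\gamma<\alpha$, all the $b_k$ are at most $1$.

For (d), consider $e^fTe^{-f}$. Its operators $P^A$ and $T^A$ are the conjugates of those of $T$. The blocks in Step 1 are unchanged, because $f$ is constant on each cluster, so the bound on their inverses remains valid. Steps 2 and 3 used only this bound and the norms of the blocks $T(x,y)$, not self-adjointness. Hence (b) holds for the conjugated operator, and this gives (d). \qed

\end{document}
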